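\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\sh}[1]{\langle #1\rangle}

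\begin{document}

\title{Loop coproducts from lattices at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hochschild homology of every smooth Calabi-Yau category carries a coassociative and cocommutative loop coproduct after a finite-dimensional subspace is discarded, and that this coproduct is canonical up to discarding a larger one. No assumption is made on connectivity, dimension or characteristic. For categories built from finitely many cells we lift the coproduct to an $E_2$-coalgebra structure on Hochschild chains modulo a perfect complex, over any commutative ring. The proofs treat the Hochschild cochains of the formal punctured neighborhood of infinity as a locally compact $E_2$-algebra and establish an analogue of van Dantzig's theorem on compact open subgroups. Examples in every positive dimension show that the discarded subspace can be arbitrarily large even when the Chern character of the diagonal vanishes.
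\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The two basic operations of string topology have very different algebraic standing. The loop product is the cup product on Hochschild cohomology. It is therefore defined on the Hochschild homology of any smooth Calabi-Yau category, and it comes from an $E_2$-algebra at the chain level. The Goresky-Hingston coproduct \cite{GH} is a secondary operation. It requires a quotient by constant loops, it depends on choices, and it can distinguish homotopy equivalent manifolds \cite{Nae}. In this article we show that these complications are confined to a finite part of the Hochschild complex. Outside that part the coproduct exists as generally as the product does.

\subsection{Motivation}
Let $A$ be a smooth dg category with a Calabi-Yau structure of dimension $n$. Rivera, Takeda and Wang \cite{RTW} attach an algebraic loop coproduct to a trivialization of the Chern character
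\[ E\in C_*(A)\otimes C_*(A) \]
of the diagonal bimodule. They show that it is dual to a component of a product on the Hochschild complex of $A$ with coefficients in Efimov's formal punctured neighborhood of infinity $\widehat A_\infty$ \cite{Efi}. They prove coassociativity and cocommutativity on homology when the ground ring is a field, $A$ is connective, $n\ge3$, and the trivialization is balanced and symmetric. They also give non-coassociative examples with $n=1,2$. For manifolds, they conjecture that the coproduct lifts to a framed $E_2$-coalgebra on chains.

Connectivity enters their proof through a degree count. It is a serious restriction: it fails in general for wrapped Fukaya categories, for Ginzburg algebras of graded quivers, and for non-affine Calabi-Yau varieties. In symplectic geometry its role is played by the action filtration, but an abstract category has no preferred filtration. We therefore ask whether every Calabi-Yau category has a loop coproduct, what should then replace the constant loops, and whether the structure exists on chains.

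The example $A=\kk[t]$ suggests the answer. Here $\widehat A_\infty=\kk((t^{-1}))$, and the coproduct is dual to multiplication in the compact open subring $t^{-1}\kk[[t^{-1}]]$. By a theorem of van Dantzig \cite{vD}, every totally disconnected locally compact group has a compact open subgroup, and the same holds for rings. We will show that loop coproducts exist for this reason.

\subsection{Summary of results}
In Section~\ref{sec:idem} we construct an $E_2$-algebra $R=C^*(A,\widehat A_\infty)$, which we call the \emph{Rabinowitz complex} of $A$. It lives in a category in which linear duals $V^\vee$ retain their compact topology, and it fits in an exact triangle
\begin{equation}\label{eq:triangle}
C_*(A)^\vee[-n]\xrightarrow{\ E\ }C_*(A)[-n]\longrightarrow R\xrightarrow{\ \partial\ }C_*(A)^\vee[1-n].
\end{equation}

\begin{definition}\label{def:lattice}
A \emph{lattice} is a map $W\to C_*(A)$ from a perfect complex, together with a map
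\[ \iota\colon (C_*(A)/W)^\vee[1-n]\longrightarrow R \]
lifting the canonical map to $C_*(A)^\vee[1-n]$ through $\partial$.
\end{definition}

To give $\iota$ is to give a nullhomotopy of the image of $E$ in $(C_*(A)/W)\otimes C_*(A)$, so a lattice is a one-sided version of a trivialization onto $W$ in the sense of \cite{RTW}. Suppose that $\kk$ is a field and that $W\subseteq HH_*(A)$ is a finite-dimensional graded subspace. We call the lattice \emph{multiplicative} if the image of $\iota$ in $H_*(R)$ is closed under the product. We will see that this product is then dual to a coproduct
\[ \lambda\colon HH_*(A)/W\longrightarrow HH_*(A)/W\otimes HH_*(A)/W \]
of degree $1-n$, the \emph{loop coproduct} of the lattice.

\begin{theorem}\label{thm:homology}
Let $A$ be a smooth Calabi-Yau category of any dimension $n\in\mathbb Z$ over any field.
\begin{enumerate}
\item Every finite-dimensional graded subspace of $HH_*(A)$ is contained in the subspace $W$ of a multiplicative lattice. The loop coproduct of a multiplicative lattice makes $(HH_*(A)/W)[n-1]$ a coassociative and graded cocommutative coalgebra.
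\item Any two multiplicative lattices contain a third. Their loop coproducts thus descend to a common quotient $HH_*(A)/W'$, with $W'$ finite-dimensional, and agree there.
\item If $HH_*(A)^{\otimes3}$ vanishes in degree $2-n$, one may take $W$ to be the smallest graded subspace with $[E]\in W\otimes HH_*(A)$.
\end{enumerate}
\end{theorem}

Part (3) applies when $A$ is connective and $n\geq 3$, which accounts for the hypotheses in \cite{RTW}.

Our main result is a chain-level statement. We say that $A$ is \emph{finite cell} if it is quasi-equivalent to a dg category with finitely many objects which, forgetting the differential, is free on finitely many morphisms $x_1,\dots,x_m$, with $dx_i$ in the subcategory generated by $x_1,\dots,x_{i-1}$. The degrees of the $x_i$ are arbitrary.

\begin{theorem}\label{thm:chain}
Let $A$ be a finite cell Calabi-Yau category of any dimension $n\in\mathbb Z$ over any commutative ring. There is a sequence of perfect complexes $W_0\to W_1\to\cdots$ with colimit $C_*(A)$ such that:
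\begin{enumerate}
\item each $(C_*(A)/W_i)[n-1]$ is a non-counital $E_2$-coalgebra, and the maps between these quotients are maps of $E_2$-coalgebras;
\item their duals are lattices, mapping compatibly to $R$ as non-unital $E_2$-algebras;
\item every homology class of $C_*(A)/W_i$ is annihilated by some iterate of the coproduct.
\end{enumerate}
\end{theorem}

The theorem covers, for instance, the Ginzburg dg algebra of every finite graded quiver with (polynomial) potential. It also applies to spaces that are not manifolds.

\begin{corollary}\label{cor:PD}
Let $X$ be a finite connected oriented Poincar\'e duality complex of dimension $n$, with arbitrary fundamental group, and let $\kk$ be a commutative ring. There is a map from a perfect complex $W\to C_*(LX;\kk)$ such that $(C_*(LX;\kk)/W)[n-1]$ is a non-counital $E_2$-coalgebra, dual to a lattice in the Rabinowitz complex of $C_*(\Omega X;\kk)$.
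\end{corollary}

One might hope that it is enough to discard the support of $E$. This fails in every positive dimension.

\begin{theorem}\label{thm:sharp}
Let $\kk$ be an algebraically closed field and let $n,g\ge1$. There is a smooth Calabi-Yau category $A$ of dimension $n$ with $[E]=0$ such that:
\begin{enumerate}
\item every multiplicative lattice has $\dim W\ge g$;
\item for every lattice $\iota$ with $W=0$, the coproduct on $HH_*(A)$ dual to $(x,y)\mapsto\partial(\iota x\cdot\iota y)$ fails to be coassociative.
\end{enumerate}
\end{theorem}

Let us say plainly what is not proved here. We use only the bimodule isomorphism underlying the Calabi-Yau structure, and we do not construct a compatible circle action. When $X$ is a manifold, the complex $W$ in Corollary~\ref{cor:PD} may be larger than the chains on constant loops. Theorem~\ref{thm:chain} therefore does not settle the framed conjecture of \cite{RTW}. It gives the unframed structure, modulo a perfect complex, for a much larger class of categories. We also make no comparison with the geometrically defined coproduct.

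\subsection{Outline of the proof}
We first show that, once duals are given their topology, $\widehat A_\infty$ is idempotent over $A$. Hence $R$ is the Hochschild cochain complex of an algebra, and it is an $E_2$-algebra with continuous operations. Theorem~\ref{thm:homology} then follows from the classical observation that the stabilizer of a lattice is a subring which is again a lattice.

This observation does not suffice on chains, because each of the infinitely many higher operations might force us to shrink the lattice further. For a finite cell category we assign weights to the generators. The Calabi-Yau isomorphism need not respect these weights, but it does so up to a bounded error $c$. We show that the $E_2$-structure can be transferred so that operations with $r$ inputs have error at most $(2r-3)c$. On inputs of weight at most $-b$, such an operation has output of weight at most $-rb+(2r-3)c$. This is at most $-b$ for all $r\geq 2$ at once, provided that $b\ge2c$.

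\subsection{Relation to existing work}
The closest earlier work is \cite{RTW}, from which we take the interpretation of the coproduct through the product at infinity. The category $\widehat A_\infty$ is due to Efimov \cite{Efi}, who relates it to Tate's treatment of residues \cite{Tate}; its symplectic meaning is established in \cite{GGV}. For commutative rings, the description of functions near infinity as an idempotent algebra is due to Clausen and Scholze \cite{Sch}, and the category used in Section~\ref{sec:idem} is a minimal substitute for their solid modules. Solid methods have recently been applied to categorical completions by Gao \cite{Gao}.

On the geometric side, Cieliebak and Oancea show that Rabinowitz Floer homology is a Frobenius algebra in Tate vector spaces \cite{CO24}. They also construct coproducts on reduced symplectic homology for a class of Weinstein domains \cite{CO22}; see \cite{LO} for the $BV$ structure. These results concern homology and use the action filtration. Naef and Safronov \cite{NS} compute the failure of homotopy invariance of the loop coproduct in terms of Whitehead torsion, and Kenigsberg and Porcelli \cite{KP} obtain a related formula for spectra. Theorem~\ref{thm:homology}(2) is an algebraic counterpart of the fact that this failure is controlled by finitely many classes. The estimate in Section~\ref{sec:transfer} is modeled on the counting of trees in homotopy transfer formulas.

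\subsection*{Conventions}
We use homological gradings, so that $M[n]_p=M_{p-n}$. All tensor products, quotients and mapping complexes are derived, and we use the language of $\infty$-categories \cite{HA}. A dg category with finitely many objects is regarded as a dg algebra, the sum of its morphism complexes; a smooth category is replaced by the endomorphism algebra of a generator. We write $C_*(A)$ and $C^*(A,N)$ for Hochschild chains and cochains, and $A^!=C^*(A,A\otimes A)$ for the inverse dualizing bimodule. By a Calabi-Yau category of dimension $n$ we mean a smooth $A$ together with a bimodule equivalence $A[-n]\simeq A^!$.

\section{The neighborhood of infinity as an idempotent algebra}\label{sec:idem}

\subsection{Discrete and compact complexes}
Fix an uncountable regular cardinal $\kappa$ larger than the cardinalities of $\kk$ and $A$. Let $D_\kappa\subset D(\kk)$ be the subcategory of $\kappa$-compact complexes, and put
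\[ \cV=\operatorname{Ind}(D_\kappa^{op}). \]
This is a stable, presentably symmetric monoidal $\infty$-category. We write $V^\vee$ for the compact object corresponding to $V\in D_\kappa$, so that $V^\vee\otimes V'^\vee=(V\otimes V')^\vee$.

Send a perfect complex $P$ to $\Hom_\kk(P,\kk)^\vee$ and extend by colimits. This gives a symmetric monoidal functor $D(\kk)\to\cV$, which is fully faithful because the unit of $\cV$ is compact. We call the objects in its image \emph{discrete}. For $V,V'\in D_\kappa$ and $D$ discrete we have
\begin{equation}\label{eq:homs}
\Hom(V^\vee,V'^\vee)=\Hom_\kk(V',V),\qquad \Hom(V^\vee,D)=V\otimes D,\qquad \iHom(V,V'^\vee)=V^\vee\otimes V'^\vee,
\end{equation}
where $\iHom$ is the internal mapping object. The first formula is the definition. The second is clear for perfect $D$, and both sides preserve colimits in $D$. For the third, the mapping complex from a generator $T^\vee$ into either side is $\Hom_\kk(V\otimes V',T)$.

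In particular $V^\vee=\iHom(V,\kk)$. The homology of $M\in\cV$ is by definition that of $\Hom(\kk,M)$. Over a field, \eqref{eq:homs} says that maps from compact objects to discrete objects have finite rank, and that maps between compact objects are transposes of linear maps.

\subsection{Idempotence}
We will need the construction both in $\cV$ and in filtered objects of $\cV$. So let $\cW$ be any stable, presentably symmetric monoidal $\infty$-category, let $A$ be an algebra in $\cW$, and put $A^\vee=\iHom(A,\mathbf 1)$. We assume:
\begin{itemize}
\item[(S)] the bimodule $A$ lies in the thick subcategory generated by the bimodules $A\otimes L\otimes A$ with $L\in\cW$ invertible;
\item[(D)] the canonical map $A^\vee\otimes A^\vee\to\iHom(A,A^\vee)=(A\otimes A)^\vee$ is an equivalence.
\end{itemize}
By \eqref{eq:homs}, a smooth dg algebra viewed as a discrete algebra in $\cV$ satisfies both conditions.

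Condition (S) implies that $C^*(A,-)=\iHom_{A^e}(A,-)$ is $\cW$-linear and preserves colimits. Hence, for a left module $M$ and a right module $N$,
\[ C^*(A,M\otimes N)=N\otimes_AA^!\otimes_AM. \]
Applying $C^*(A,-)$ to the canonical map $M\otimes A^\vee\to\iHom(A,M)$ gives a map
\[ A^\vee\otimes_AA^!\otimes_AM\longrightarrow\iHom_A(A,M)=M. \]
It is obtained by tensoring $M$ with its value at $M=A$, which is a bimodule map
\[ \varepsilon\colon\Gamma=A^\vee\otimes_AA^!\longrightarrow A. \]
Therefore
\begin{equation}\label{eq:torsion}
\varepsilon\otimes_AM\text{ is an equivalence whenever }M\otimes A^\vee\to\iHom(A,M)\text{ is one.}
\end{equation}
Exchanging left and right gives a map $\varepsilon'\colon A^!\otimes_AA^\vee\to A$ with the analogous property for right modules.

\begin{lemma}\label{lem:idem}
The two maps $\varepsilon\otimes1,\ 1\otimes\varepsilon\colon\Gamma\otimes_A\Gamma\to\Gamma$ are equivalences.
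\end{lemma}

\begin{proof}
By (D) and \eqref{eq:torsion}, the maps $\varepsilon\otimes_AA^\vee$ and $A^\vee\otimes_A\varepsilon'$ are equivalences. Tensoring the first with $A^!$ on the right gives $\varepsilon\otimes1$.

For the other map, we claim that
\[ 1\otimes\varepsilon\ \simeq\ \varepsilon'\otimes1\colon\quad A^!\otimes_AA^\vee\otimes_AA^!\longrightarrow A^!. \]
Let $A_1$ and $A_2$ be two copies of $A$, and consider the canonical map
\[ A_2\otimes A^\vee\otimes A_1\longrightarrow\iHom(A,A_2\otimes A_1). \]
We apply two commuting Hochschild cochain functors to it. The first uses the left action on $A_2$ and the right action on $A^\vee$. The second uses the left action on $A^\vee$ and the right action on $A_1$. The source becomes $A^!\otimes_AA^\vee\otimes_AA^!$, and the target becomes $\iHom_{A^e}(A,A_2\otimes A_1)=A^!$. Applying the first functor alone gives $\varepsilon\otimes A_1$, so the resulting map is $1\otimes\varepsilon$. Applying the functors in the other order shows that it is also $\varepsilon'\otimes1$. This proves the claim.

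Tensoring on the left with $A^\vee$ now identifies $1\otimes\varepsilon\colon\Gamma\otimes_A\Gamma\to\Gamma$ with $(A^\vee\otimes_A\varepsilon')\otimes_AA^!$, which is an equivalence.
\end{proof}

Put $\widehat A_\infty=\cofib(\varepsilon)$. By Lemma~\ref{lem:idem}, the functor $\widehat A_\infty\otimes_A-$ is a localization of the category of left $A$-modules. It is $\cW$-linear and preserves colimits. Consequently $A\to\widehat A_\infty$ is a map of algebras, the local objects are the $\widehat A_\infty$-modules, and
\[ \widehat A_\infty\otimes_A\widehat A_\infty\simeq\widehat A_\infty. \]
By adjunction it follows that
\[ R(A):=C^*(A,\widehat A_\infty)\simeq C^*(\widehat A_\infty,\widehat A_\infty). \]
The right-hand side is the endomorphism object of the unit in the monoidal category of $\widehat A_\infty$-bimodules. It is therefore an $E_2$-algebra in $\cW$ \cite[Section 5.3]{HA}.

\begin{lemma}\label{lem:basechange}
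Let $\phi\colon\cW\to\cW'$ be symmetric monoidal and preserve colimits. Suppose that $\phi(A^\vee)\to\phi(A)^\vee$ is an equivalence and that $\phi(A)$ satisfies {\rm(D)}. Then $\phi R(A)\simeq R(\phi A)$ as $E_2$-algebras.
\end{lemma}

\begin{proof}
By (S), the functor $\phi$ commutes with $C^*(A,-)$. It therefore preserves $A^!$, $\varepsilon$ and $\widehat A_\infty$. The induced monoidal functor on $\widehat A_\infty$-bimodules gives a map of $E_2$-algebras $\phi R(A)\to R(\phi A)$. This map is an equivalence, again because $\phi$ commutes with $C^*(A,-)$.
\end{proof}

\subsection{The Rabinowitz complex}
Now let $A$ be a Calabi-Yau category of dimension $n$ and take $\cW=\cV$. The underlying complex of $\widehat A_\infty$ is
\[ C^*\big(A,\Hom_\kk(A,A)/(A\otimes\Hom_\kk(A,\kk))\big), \]
which is Efimov's definition. We have $\Gamma\simeq A^\vee[-n]$, and
\[ C^*(A,A^\vee)=C_*(A)^\vee,\qquad C^*(A,A)\simeq C_*(A)[-n]. \]
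Applying $C^*(A,-)$ to $\Gamma\to A\to\widehat A_\infty$ thus gives the triangle \eqref{eq:triangle}, with $R=R(A)$. By \eqref{eq:homs}, its first map is an element $E\in C_*(A)\otimes C_*(A)$ of degree zero. This element is identified with the Chern character of the diagonal in \cite[Section 4.2]{RTW}.

\begin{remark}
Since $\widehat A_\infty\otimes_A\widehat A_\infty\simeq\widehat A_\infty$, the bimodule $\widehat A_\infty$ has only one product in $\cV$ extending the action of $A$. So our product agrees with any other one given by continuous formulas. In \cite[Sections 5.1 and 6.2]{RTW} such a product is written down using a pre-Calabi-Yau structure, and the operation dual to $(x,y)\mapsto\partial(\iota x\cdot\iota y)$ is computed graphically. This explains our terminology, but none of the proofs below depends on that comparison.
\end{remark}

\section{The coproduct on homology}\label{sec:homology}

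In this section $\kk$ is a field, and we identify $C_*(A)$ with $HH_*(A)$. For a finite-dimensional graded subspace $W\subseteq HH_*(A)$ we write
\[ K_W=(HH_*(A)/W)^\vee[1-n]. \]
If $W\subseteq W'$ then $K_{W'}$ is a direct summand of $K_W$. Every graded subspace of $H_*(K_W)$ containing $H_*(K_{W'})$ is of the form $H_*(K_{W''})$ with $W\subseteq W''\subseteq W'$.

\subsection{From lattices to coproducts}
Let $\iota\colon K_W\to R$ be a lattice. Since $\partial\iota$ is a split injection, so is $\iota$. By \eqref{eq:triangle}, its cofiber is an extension of the finite-dimensional complex $W^\vee[1-n]$ by $C_*(A)[-n]$, hence is discrete. We may therefore write
\[ R\simeq K_W\oplus D\qquad\text{with $D$ discrete.} \]
Put $V=(HH_*(A)/W)[n-1]$, so that $K_W=V^\vee$. By \eqref{eq:homs}, the two components of the product $K_W\otimes K_W\to R$ are the transpose of a linear map $\lambda\colon V\to V\otimes V$ and an element
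\begin{equation}\label{eq:Phi}
\Phi\in V\otimes V\otimes D
\end{equation}
of degree zero. Elements of $V^{\otimes r}$ are detected by pairing with tensor products of functionals. Hence the lattice is multiplicative if and only if $\Phi=0$. In that case $\lambda$ is coassociative and graded cocommutative, because $H_*(R)$ is associative and graded commutative.

\subsection{Proof of Theorem~\ref{thm:homology}}
Let $J$ be the smallest graded subspace with $[E]\in J\otimes HH_*(A)$. It is finite-dimensional. The map $E$ vanishes on $(HH_*(A)/J)^\vee[-n]$, so there is a lattice $K_J\to R$. By restriction we get a lattice $K_{W_0}\to R$ for every finite-dimensional graded subspace $W_0\supseteq J$.

\emph{Part (1).} Fix such a $W_0$, and regard $K=H_*(K_{W_0})$ as a subspace of $H_*(R)$. Write the element \eqref{eq:Phi} for this lattice as a finite sum
\[ \Phi=\sum_{i=1}^m v_i\otimes z_i, \]
with $v_i\in V$ homogeneous and $z_i\in V\otimes D$ linearly independent. The stabilizer
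\[ U=\{x\in K\mid x\cdot K\subseteq K\} \]
is then exactly the annihilator of $v_1,\dots,v_m$. So $U=H_*(K_W)$, where $W\supseteq W_0$ is the preimage in $HH_*(A)$ of the span of the $v_i$, and $W$ is finite-dimensional.

If $x,y\in U$, then $xy\in xK\subseteq K$ and $xyK\subseteq xK\subseteq K$. Thus $xy\in U$, and $K_W\to R$ is a multiplicative lattice. The assertion about the coproduct was proved above.

\emph{Part (2).} Let $\iota_1$ and $\iota_2$ be multiplicative lattices, with subspaces $W_1$ and $W_2$ and with images $U_1,U_2\subseteq H_*(R)$. On $K_{W_1+W_2}$ the difference $\iota_1-\iota_2$ is annihilated by $\partial$, so it factors through the discrete object $C_*(A)[-n]$. It therefore has finite rank, and vanishes on $K_{W''}$ for some finite-dimensional $W''$.

It follows that $U_1\cap U_2$ contains $\iota_1H_*(K_{W''})$, and so equals $\iota_1H_*(K_{W'})$ for a finite-dimensional $W'$. Since $\partial$ is injective on both $U_1$ and $U_2$, we have $W'\supseteq W_1+W_2$, and $\iota_1=\iota_2$ on $H_*(K_{W'})$. Finally, $U_1\cap U_2$ is a subalgebra of $H_*(R)$. Dualizing its inclusions into $U_1$ and $U_2$ gives the claim.

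\emph{Part (3).} For the lattice $K_J\to R$, the object $D$ is the cokernel of $E$, a quotient of $HH_*(A)[-n]$. So $\Phi$ is a degree zero element of a quotient of
\[ HH_*(A)[n-1]\otimes HH_*(A)[n-1]\otimes HH_*(A)[-n]=HH_*(A)^{\otimes3}[n-2]. \]
It vanishes under the stated hypothesis. \qed

\section{The coproduct on chains}\label{sec:chains}

We return to an arbitrary commutative ring $\kk$.

\subsection{Filtered objects}
Let $\Fil(\cV)$ be the category of sequences $\cdots\to F_aM\to F_{a+1}M\to\cdots$ in $\cV$, with the Day convolution product. We define the shift $M\sh c$ by $F_a(M\sh c)=F_{a+c}M$, and write $t\colon M\to M\sh1$ for the natural map. An object $G\in\cV$ is regarded as a filtered object with $F_aG=G$ for $a\ge0$ and $F_aG=0$ for $a<0$. Thus $G\sh{-w}$ is $G$ placed in weight $w$. The functor
\[ \phi(M)=\colim_aF_aM \]
is symmetric monoidal and preserves colimits. We say that $Q$ is \emph{$c$-torsion} if $t^c\colon Q\to Q\sh c$ is nullhomotopic.

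We say that $M$ is \emph{generated in weights $\le w$} if $F_aM\to F_{a+1}M$ is an equivalence for all $a\ge w$. Such objects are closed under colimits, and the bounds add under tensor products. The inclusion of these objects has a right adjoint $\tau_w$, given by
\[ F_a\tau_wM=F_{\min(a,w)}M. \]
In particular $\phi(\tau_wM)=F_wM$.

\subsection{Transfer with linear error}\label{sec:transfer}
The following is our chain-level substitute for the stabilizer argument. It will be applied to the operad of chains on non-unital little $2$-disks.

\begin{proposition}\label{prop:transfer}
Let $\cO$ be an operad in $D(\kk)$ with $\cO(0)=0$ and $\cO(1)=\kk$, and let $X$ be an $\cO$-algebra in $\Fil(\cV)$. Let $Y\to Y'$ be a map in $\Fil(\cV)$ whose cofiber $Q$ is $c$-torsion, where $c\geq 1$. Suppose given an equivalence $\tau_{-b}Y'\simeq\tau_{-b}X$ for some $b\ge2c$. Then the objects $F_aY$ with $a\le-b$ have $\cO$-algebra structures for which
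\[ \cdots\to F_{-b-1}Y\to F_{-b}Y\to\phi(X) \]
is a diagram of $\cO$-algebras. Each binary operation on $F_{-b}Y$ lifts to a map $F_aY\otimes F_{a'}Y\to F_{a+a'+c}Y$ for all $a,a'\le-b$.
\end{proposition}

\begin{proof}
\emph{Step 1: cells.} We write $\cO$ as the colimit of a sequence of operads $\cO_1\to\cO_2\to\cdots$, where $\cO_r\to\cO$ is an equivalence in arities $\le r$. Let $\cO_1$ be the initial operad. Given $\cO_{r-1}$, put
\[ G_r=\cofib\big(\cO_{r-1}(r)\to\cO(r)\big), \]
a complex with $\Sigma_r$-action. Let $\cO_r$ be obtained by freely attaching $G_r$ in arity $r$, along the boundary map $G_r[-1]\to\cO_{r-1}(r)$. There are no operations of arity zero and only the identity in arity one. So the attachment does not affect arities $<r$, and it changes arity $r$ by the extension with $G_r$.

\emph{Step 2: weights.} We lift the $\cO_r$ to filtered operads $\tO_r$ by placing $G_r$ in weight
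\[ w(r)=(2r-3)c. \]
Suppose that $\tO_{r-1}$ has been constructed, with $\phi\tO_{r-1}=\cO_{r-1}$. The object $\tO_{r-1}(r)$ is a finite extension of tensor products of cells, indexed by trees with $r$ leaves and $v\ge2$ vertices. If the vertices have arities $r_1,\dots,r_v$, then $\sum(r_i-1)=r-1$, and the tree has weight
\[ \sum_iw(r_i)=\big(2(r-1)-v\big)c\le(2r-4)c=w(r)-c. \]
Hence $\tO_{r-1}(r)$ is generated in weights $\le w(r)-c$, and the attaching map of $G_r$ lifts uniquely to that weight.

Let $\tO_r$ and $\tO'_r$ be obtained by attaching $G_r$ in weights $w(r)$ and $w(r)-c$ respectively. These weights are nonnegative, so we have maps of filtered operads
\[ \tO_{r-1}\to\tO_r\to\tO'_r\to\cO, \]
with $\cO$ in weight zero. The middle map is $t^c$ on the new cells. Put $\tO=\colim\tO_r$, so that $\phi\tO=\cO$.

For $r\ge2$, the object $\tO(r)$ is generated in weights $\le w(r)$. Since $b\ge2c$, we have
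\begin{equation}\label{eq:estimate}
w(r)-rb'\le-b'\qquad\text{for all $r\ge2$ and $b'\ge b$.}
\end{equation}
So the free algebra functors of $\tO$ and of $\cO$ preserve objects generated in weights $\le-b'$. It follows that $\tau_{-b'}$ lifts to algebras over either operad, and that $\tau_{-b'}M\to M$ is a map of algebras. In particular $X'=\tau_{-b}X$ is an $\cO$-algebra, hence an $\tO$-algebra.

\emph{Step 3: obstructions.} Put $Z=\tau_{-b}Y$. We are given a map $f\colon Z\to X'$ with cofiber $\tau_{-b}Q$. We show by induction on $r$ that $Z$ is an $\tO_r$-algebra and $f$ is a map of $\tO_r$-algebras.

There is nothing to do for $r=1$. By the universal property of the cell attachment, passing from $r-1$ to $r$ amounts to finding a diagonal filler in the square
\[
\xymatrix{
(\tO_{r-1}(r)\otimes Z^{\otimes r})_{h\Sigma_r}\ar[r]\ar[d] & Z\ar[d]^f\\
(\tO_r(r)\otimes Z^{\otimes r})_{h\Sigma_r}\ar[r]\ar@{-->}[ur] & X'.}
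\]
The bottom map is given by $f^{\otimes r}$ and the action on $X'$. A filler exists if the induced map on vertical cofibers,
\[ o\colon P=\big(G_r\sh{-w(r)}\otimes Z^{\otimes r}\big)_{h\Sigma_r}\longrightarrow\tau_{-b}Q, \]
is nullhomotopic. By \eqref{eq:estimate}, $P$ is generated in weights $\le-b$. So it is enough to show that the composite $P\to\tau_{-b}Q\to Q$ is nullhomotopic.

The action on $X'$ factors through $\tO'_r$. Hence this composite factors as
\[ P\xrightarrow{\ t^c\ }P\sh c\longrightarrow Q. \]
By naturality of $t$, it also factors as $P\to Q\sh{-c}\xrightarrow{t^c}Q$. The last map is nullhomotopic, which completes the induction.

\emph{Step 4: conclusion.} We have made $Z\to X'\to X$ a diagram of $\tO$-algebras. By Step 2, the truncations $\tau_aZ$ for $a\le-b$ form a tower of $\tO$-algebras over $Z$. Applying $\phi$ gives the required diagram of $\cO$-algebras. The last assertion holds because $\tO(2)$ is $\cO(2)$ placed in weight $c$.
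\end{proof}

\subsection{Finite cell categories}
Let $A$ be freely generated by $x_1,\dots,x_m$ as in the definition of a finite cell category. Choose integers $w_i\ge1$ inductively, so that every monomial occurring in $dx_i$ has total weight at most $w_i$. Let $F_a\cA$ be the span of the monomials of weight at most $a$. This defines a filtered algebra $\cA$ with $\phi\cA=A$. Each $F_a\cA$ is a perfect complex, and $F_a\cA=0$ for $a<0$.

The standard bimodule resolution of a free algebra has one cell for each object and one cell of weight $w_i$ for each generator $x_i$. It is exact in each filtration level. So $\cA$ satisfies (S) in $\Fil(\cV)$. Moreover, $C_*(\cA)$ and $C^*(\cA,\cA)$ lie in the thick subcategory generated by the shifts $\cA\sh w$. Consequently,
\begin{equation}\label{eq:finite}
F_aC_*(\cA)\text{ is perfect for every }a,\qquad F_aC^*(\cA,\cA)=0\text{ for }a\ll0.
\end{equation}

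Let $P$ be a filtered complex whose terms are perfect. A map $P\to\kk\sh a$ is a map $\phi P\to\kk$ together with a nullhomotopy of its restriction to $F_{-a-1}P$. Hence the dual of $P$ in $\Fil(\cV)$ is given by
\begin{equation}\label{eq:fildual}
F_a(P^\vee)=(\phi P/F_{-a-1}P)^\vee .
\end{equation}

\begin{lemma}\label{lem:filD}
The algebra $\cA$ satisfies {\rm(D)}, and $\phi(\cA^\vee)=A^\vee$.
\end{lemma}

\begin{proof}
By \eqref{eq:fildual}, we have $F_a(\cA^\vee)=A^\vee$ for $a\ge0$, and $\gr_{-i}(\cA^\vee)=(\gr_i\cA)^\vee$. The same formula applies to $\cA\otimes\cA$.

The map $\cA^\vee\otimes\cA^\vee\to(\cA\otimes\cA)^\vee$ becomes an equivalence after applying $\phi$, by \eqref{eq:homs}. It is also an equivalence on $\gr_{-a}$, where both sides are the finite sum $\bigoplus_{i+j=a}(\gr_i\cA\otimes\gr_j\cA)^\vee$. Its cofiber is therefore a constant sequence with colimit zero, and so it vanishes.
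\end{proof}

Thus $X=R(\cA)$ is an $E_2$-algebra in $\Fil(\cV)$, and $\phi X\simeq R$ by Lemma~\ref{lem:basechange}. So far we have not used the Calabi-Yau condition, and $\cA$ will usually not be Calabi-Yau as a filtered algebra. The next lemma bounds the defect.

\begin{lemma}\label{lem:defect}
The equivalence $A[-n]\simeq A^!$ lifts to a map of filtered bimodules
\[ \alpha\colon\cA\sh{-j}[-n]\to\cA^! \]
for some $j$, and the cofiber of $\alpha$ is $c$-torsion as a filtered bimodule for some $c\ge1$.
\end{lemma}

\begin{proof}
We work with bimodules in filtered complexes. For a compact bimodule $N$ and any bimodule $N'$, we have
\[ \colim_j\Hom_{\cA^e}(N,N'\sh j)=\Hom_{A^e}(\phi N,\phi N'). \]
This is clear for free bimodules, and it passes to the thick subcategory they generate. By (S), both $\cA$ and $\cA^!$ are compact, and $\phi(\cA^!)=A^!$. Taking $N=\cA[-n]$ and $N'=\cA^!$ gives $\alpha$.

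The cofiber $N$ of $\alpha$ is compact and satisfies $\phi N=0$. Taking $N'=N$ shows that the identity of $N$ is annihilated by a power of $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chain}}
Apply the exact, $\Fil(\cV)$-linear functor $N\mapsto C^*(\cA,\cA^\vee\otimes_\cA N)[1]$ to $\alpha$. We obtain a map
\[ Y=C_*(\cA)^\vee\sh{-j}[1-n]\longrightarrow Y'=C^*(\cA,\cA^\vee\otimes_\cA\cA^!)[1] \]
whose cofiber is $c$-torsion. By the definition of $X$, there is an exact triangle
\[ C^*(\cA,\cA)\longrightarrow X\longrightarrow Y'. \]
By \eqref{eq:finite} we may choose $b\ge2c$ such that $\tau_{-b}X\to\tau_{-b}Y'$ is an equivalence.

Now apply Proposition~\ref{prop:transfer} to the non-unital $E_2$-operad. It makes the objects $F_{-b-i}Y$, for $i\ge0$, into a tower of non-unital $E_2$-algebras mapping to $\phi X=R$. By \eqref{eq:fildual},
\[ F_{-b-i}Y=(C_*(A)/W_i)^\vee[1-n],\qquad\text{where }W_i=F_{j+b+i-1}C_*(\cA). \]
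The $W_i$ are perfect by \eqref{eq:finite}, and their colimit is $C_*(A)$. By construction, the composite of $F_{-b-i}Y\to R$ with $\partial$ is the canonical map $F_{-b-i}Y\to\phi Y=C_*(A)^\vee[1-n]$. This proves (2).

The functor $V\mapsto V^\vee$ is a fully faithful symmetric monoidal functor $D_\kappa^{op}\to\cV$. So a non-unital $E_2$-algebra structure on $V^\vee$ is the same as a non-counital $E_2$-coalgebra structure on $V$, and likewise for morphisms. This proves (1).

Finally, by the last assertion of Proposition~\ref{prop:transfer}, the $r$-fold product on $F_{-b-i}Y$ factors through $F_aY$ with $a=-r(b+i)+(r-1)c$. As $b>c$, this weight tends to $-\infty$ with $r$. Dually, the $r$-fold coproduct on $C_*(A)/W_i$ factors through $C_*(A)/W_{i'}$, where $i'$ tends to infinity with $r$. These quotients have colimit zero, which proves (3). \qed

\begin{proof}[Proof of Corollary~\ref{cor:PD}]
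We may assume that the complex has a single $0$-cell. Let $A=C_*(\Omega X;\kk)$. Each $1$-cell contributes an invertible generator, which can be presented with finitely many cells, and each higher cell contributes one generator. So $A$ is finite cell.

The diagonal bimodule is induced from the trivial module $\kk$ along the diagonal of $\Omega X$. Therefore $A^!$ is induced from $\Hom_A(\kk,A)$, which is $\kk[-n]$ by Poincar\'e duality. This gives $A^!\simeq A[-n]$; compare \cite[Section 5]{BD}. Since $C_*(A)\simeq C_*(LX;\kk)$ by \cite{Goo}, Theorem~\ref{thm:chain} applies.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Affine curves}
Let $\kk$ be algebraically closed, and let $\overline S$ be a smooth projective curve of genus $g$. Let $S\subset\overline S$ be the complement of a nonempty finite set of points, chosen so that $S$ has a nowhere vanishing $1$-form. Then $B=\Gamma(S,\cO_S)$ is Calabi-Yau of dimension one.

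Choose $f\in B$ such that $B$ is finite, and hence free, over $\kk[f]$. Put $u=f^{-1}$ and
\[ \mathbb K=B\otimes_{\kk[f]}\kk((u))=\prod_i\kk((z_i)),\qquad \mathbb O=\prod_i\kk[[z_i]], \]
where the $z_i$ are local coordinates at the punctures. We regard $\mathbb K$ as a commutative algebra in $\cV$, using the compact object $\kk[[u]]=(\bigoplus_{l\ge0}\kk u^{-l})^\vee$.

\begin{lemma}\label{lem:curve}
We have $\widehat B_\infty\simeq\mathbb K$ as $B$-algebras in $\cV$.
\end{lemma}

\begin{proof}
As an object of $\cV$, the cofiber of $B\to\mathbb K$ is a finite sum of copies of $u\kk[[u]]$. By \eqref{eq:homs} and \eqref{eq:torsion}, it is annihilated by $\widehat B_\infty\otimes_B-$. It remains to show that $\mathbb K$ is local, that is, that $B^\vee\otimes_B\mathbb K=0$.

This object is $B^\vee\otimes_{\kk[f]}\kk((u))$, the cofiber of the endomorphism $1-f\otimes u$ of $B^\vee\otimes\kk((u))$. On
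\[ B^\vee\otimes\kk[[u]]=\Big(\bigoplus_{l\ge0}Bu^{-l}\Big)^\vee, \]
the operator $f\otimes u$ is the transpose of a locally nilpotent operator. So $1-f\otimes u$ is invertible there, and it remains so after inverting $u$.
\end{proof}

By the Hochschild-Kostant-Rosenberg theorem, $HH^*(B)$ consists of $B$ in degree $0$ and the vector fields on $S$ in degree $-1$. By Lemma~\ref{lem:curve}, $H_*R(B)=HH^*(B)\otimes_B\mathbb K$. In particular $H_0R(B)=\mathbb K$, and the map $HH^*(B)\to H_*R(B)$ is injective.

\subsection{Odd spheres}
The proof of Lemma~\ref{lem:curve} also applies to $A=\kk[t]$ with $t$ of degree $2N>0$, which models the chains on $\Omega S^{2N+1}$. It gives $H_*(R)=\kk((t^{-1}))\otimes\Lambda[\partial_t]$. The subalgebra $t^{-1}\kk[[t^{-1}]]\otimes\Lambda[\partial_t]$ is a multiplicative lattice with $W=0$.

Under the residue pairing, $t^{-i-1}$ is dual to the Hochschild class $t^i$. The identity $t^{-i-1}\cdot t^{-j-1}=t^{-(i+j+1)-1}$ therefore gives, up to the sign convention for the pairing,
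\[ \lambda(t^m)=\sum_{i+j=m-1}t^i\otimes t^j. \]
This agrees with the computation in \cite[Section 7.1]{RTW}.

\subsection{Proof of Theorem~\ref{thm:sharp}}
Take $B$ as above, for a curve of genus $g\ge1$. Let $T$ be an abelian variety of dimension $n-1$, and let $A_T$ be the endomorphism algebra of a generator of its perfect complexes. Put
\[ A=B\otimes A_T. \]
This is a smooth Calabi-Yau algebra of dimension $n$.

Since $A_T$ is proper, its map $\varepsilon$ is an equivalence by \eqref{eq:torsion}. Hence $\widehat A_\infty=\mathbb K\otimes A_T$, and
\[ H_*R(A)=H_*R(B)\otimes HH^*(T). \]
The map $HH^*(A)\to H_*R(A)$ is injective, so $[E]=0$ by \eqref{eq:triangle}. The algebra $HH^*(T)$ lies in nonpositive homological degrees and is $\kk$ in degree zero. In degree zero, \eqref{eq:triangle} therefore becomes
\[ 0\longrightarrow B\longrightarrow\mathbb K\xrightarrow{\ \partial\ }\Hom_\kk(HH_{1-n}(A),\kk)\longrightarrow0. \]

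Let $U\subset\mathbb K$ be the degree zero part of the image of a lattice with subspace $W$. Then
\[ U\cap B=0,\qquad \dim\mathbb K/(B+U)\le\dim W. \]
Maps from compact objects to discrete objects have finite rank, so $U$ is commensurable with $\mathbb O$. That is, $u^N\mathbb O\subseteq U\subseteq u^{-N}\mathbb O$ for some $N$.

\emph{Part (1).} Suppose that $U$ is closed under multiplication. Then no element of $U$ has a pole, since its powers would leave $u^{-N}\mathbb O$. Thus $U\subseteq\mathbb O$, and
\[ \dim W\ge\dim\mathbb K/(B+\mathbb O)=\dim H^1(\overline S,\cO_{\overline S})=g. \]

\emph{Part (2).} Suppose that $W=0$, so that $\mathbb K=B\oplus U$. In degree zero, the operation dual to the coproduct is $x*y=p(xy)$, where $p\colon\mathbb K\to U$ is the projection along $B$.

By the argument for (1), $U$ is not closed under multiplication. So there are $x,y\in U$ with
\[ \beta=xy-x*y\ne0. \]
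Let $w=u^M$, with $M$ so large that $w$, $yw$, $xyw$ and $\beta w$ all lie in $U$. Then
\[ x*(y*w)=xyw,\qquad(x*y)*w=xyw-\beta w. \]
Since $w$ is invertible in $\mathbb K$, these are different. Thus $*$ is not associative, and the coproduct is not coassociative. \qed

\begin{thebibliography}{RTW}

\bibitem[BD]{BD} C.~Brav and T.~Dyckerhoff, \emph{Relative Calabi-Yau structures}, Compos. Math. 155 (2019), 372--412.

\bibitem[CO22]{CO22} K.~Cieliebak and A.~Oancea, \emph{Reduced symplectic homology and string topology}, arXiv:2209.02972.

\bibitem[CO24]{CO24} K.~Cieliebak and A.~Oancea, \emph{Rabinowitz Floer homology as a Tate vector space}, arXiv:2407.21741.

\bibitem[vD]{vD} D.~van Dantzig, \emph{Zur topologischen Algebra III}, Compos. Math. 3 (1936), 408--426.

\bibitem[Efi]{Efi} A.~Efimov, \emph{Categorical formal punctured neighborhood of infinity, I}, arXiv:1711.00756.

\bibitem[GGV]{GGV} S.~Ganatra, Y.~Gao and S.~Venkatesh, \emph{Rabinowitz Fukaya categories and the categorical formal punctured neighborhood of infinity}, arXiv:2212.14863.

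\bibitem[Gao]{Gao} Y.~Gao, \emph{Solid categorical completion and Serre duality}, arXiv:2611.39426.

\bibitem[Goo]{Goo} T.~Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology 24 (1985), 187--215.

\bibitem[GH]{GH} M.~Goresky and N.~Hingston, \emph{Loop products and closed geodesics}, Duke Math. J. 150 (2009), 117--209.

\bibitem[KP]{KP} L.~Kenigsberg and N.~Porcelli, \emph{Obstructions to homotopy invariance of loop coproduct via parametrised fixed-point theory}, arXiv:2407.13662.

\bibitem[LO]{LO} J.~Latschev and A.~Oancea, \emph{BV bialgebra structures in Floer theory and string topology}, arXiv:2402.16794.

\bibitem[Lur]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Nae]{Nae} F.~Naef, \emph{The string coproduct ``knows'' Reidemeister/Whitehead torsion}, arXiv:2106.11307.

\bibitem[NS]{NS} F.~Naef and P.~Safronov, \emph{Simple homotopy invariance of the loop coproduct}, arXiv:2406.19326.

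\bibitem[RTW]{RTW} M.~Rivera, A.~Takeda and Z.~Wang, \emph{Algebraic string topology from the neighborhood of infinity}, arXiv:2308.09684.

\bibitem[Sch]{Sch} P.~Scholze, \emph{Lectures on condensed mathematics} (joint work with D.~Clausen), 2019.

\bibitem[Tat]{Tate} J.~Tate, \emph{Residues of differentials on curves}, Ann. Sci. \'Ecole Norm. Sup. (4) 1 (1968), 149--159.

\end{thebibliography}

\end{document}
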